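# Counting Vortices Among Large Thermal Fluctuations: Slow Pressure Quenches Beyond the Gaussian Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivers, Kavoussanaki and Karra argued, within a Gaussian approximation, that thermal noise obscures the vortices of a pressure quench unless $(\tau_Q/\tau_0)(1-T_G/T_c)<C$. We treat the full nonlinear Landau-Ginzburg equation in three dimensions, with thermal noise down to the microscopic scale. We prove that a well-defined vortex network forms as long as $(\tau_Q/\tau_0)(1-T_G/T_c)^2$ is small, up to logarithms, even when the noise is far larger than the order parameter. Throughout this range we obtain the asymptotically exact density of line zeroes on every coarse-graining scale below the vortex separation. Its thermal part is non-Gaussian, and keeps falling after the order parameter has saturated.

## 1. The Problem

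A fluid driven through its superfluid transition in a time $\tau_Q$ is left with a tangle of vortices, whose density was estimated by Kibble [1] and Zurek [2]. Each vortex surrounds a line zero of the order parameter. Thermal noise makes line zeroes too, and we need to know when the two kinds can be told apart.

Rivers, Kavoussanaki and Karra [3] (see also [4]) addressed this with a self-consistent Gaussian approximation to the time-dependent Landau-Ginzburg (TDLG) equation. They recovered Zurek's law in the form

$$n_{def}\approx\frac{1}{8\pi p\,\xi_0^2}\Big(\frac{\tau_0}{\tau_Q}\Big)^{1/2},\tag{1}$$

with $p$ logarithmic, provided that

$$(\tau_Q/\tau_0)\,\mathrm{Gi}<C,\qquad \mathrm{Gi}=1-T_G/T_c ,\tag{2}$$

where $T_G$ is the Ginzburg temperature. For slower pressure quenches their count of zeroes depends on the cutoff, and its thermal part is frozen once the field saturates. They concluded that vortex production is inhibited, and left open whether this survives beyond the Gaussian approximation.

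We show that it does not, throughout the range $\mathrm{Gi}^{-1}\ll\tau_Q/\tau_0\ll\mathrm{Gi}^{-2}$, up to logarithms at the upper end. The difficulty is that in this range the short-wavelength fluctuations exceed the order parameter, so the cubic term is never pointwise small.

## 2. The Predictions

### 2.1 The model

In units $\xi_0=\tau_0=k_B=1$ the TDLG equation for a complex field in three dimensions is

$$\partial_t\phi=\nabla^2\phi-\epsilon(t)\phi-\bar\beta|\phi|^2\phi+\bar\eta,\qquad \epsilon(t)=\epsilon_0-t/\tau_Q\quad(t\ge0),$$

with $\epsilon_0>0$ fixed. The noise is circular complex Gaussian and white in time. Its power is $2\bar T$ for $k\le1$ and zero for $k>1$. The temperature $\bar T$ is constant, as in a pressure quench, and $\mathrm{Gi}=(\bar\beta\bar T)^2$ as in [3].

The initial state is any smooth, statistically homogeneous field with finite moments. Infinite volume may be read as the limit of periodic boxes, since no estimate below depends on the size of the box.

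Let $\bar\xi=\tau_Q^{1/4}$, $\bar t=\tau_Q^{1/2}$ and $t_c=\tau_Q(\epsilon_0+\bar\beta\bar T/\pi^2)$, which includes the one-loop shift of the transition. Measure lengths in units of $\bar\xi$ and the field in units of $(\bar T/\bar\xi)^{1/2}$, and put $s=(t-t_c)/\bar t$. Then

$$\partial_s\phi=\nabla^2\phi+s\phi-g(|\phi|^2-2\sigma_0)\phi+\sqrt2\,\eta ,\tag{3}$$

where $\eta$ is unit white noise restricted to $k\le\Lambda$, and

$$\Lambda=\tau_Q^{1/4},\qquad g=(\tau_Q\mathrm{Gi}^2)^{1/4},\qquad \sigma_0=\Lambda/2\pi^2 .$$

Condition (2) says that $g\Lambda$ is bounded. We shall need only that $g$ is small.

### 2.2 Earlier work

The logarithmic delay, and the counting of zeroes in the linearised theory, go back to Lythe and Moro [5] and to [3, 4]. Chesler, García-García and Liu [6] estimated from linear response that the delay is governed by a parameter which, for this model, is $1/g$. The smallness of $g$ is therefore the expected condition. Their argument does not control the nonlinearity or the short wavelengths, and it does not count thermal zeroes. The simulations of [7] found no suppression of vortices by the Ginzburg regime.

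The closest rigorous results we know concern other settings:

- fronts grown from random data without noise [8];
- a sudden quench in one dimension [9];
- vortices grown from smooth data in two dimensions [10];
- concentration bounds for a slow ramp on the two-dimensional torus [11].

We borrow two ideas. One is to remove the singular part of the field by a short expansion in Wick powers and bound the rest by an energy estimate, as is done for the dynamical $\phi^4$ model [12, 13]. The other is to describe saturation by a pointwise nonlinear function of the linear solution [14, 8, 10].

### 2.3 The density of line zeroes on all scales

As in [3], we coarse-grain by multiplying the power spectrum by $e^{-k^2l^2}$. Thus $\phi_l=e^{l^2\nabla^2/2}\phi$, and $l=1/\Lambda$ is the microscopic scale. The thermal variances of the field and of one of its derivatives are

$$G_l=\int_{k\le\Lambda}\frac{d^3k}{(2\pi)^3}\frac{e^{-k^2l^2}}{k^2},\qquad H_l=\frac13\int_{k\le\Lambda}\frac{d^3k}{(2\pi)^3}e^{-k^2l^2}.$$

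The unstable modes of the linear theory have mean square

$$A(s)^2=\frac{e^{s^2}}{8\sqrt2\,\pi s^{3/2}} .$$

We label the time of observation $s=p$ by the ratio $y$ of this to the ground-state value $p/g$. That is, $p$ is the large root of

$$y=gA(p)^2/p .\tag{4}$$

Saturation takes place at $y\sim1$, and $y\gg1$ lies beyond it. We write $A=A(p)$ and

$$\Sigma^2=A^2+G_l,\qquad \Gamma^2=A^2/4p+H_l .$$

Zeroes are counted by Halperin's operator [15], with its delta function given a small relative width $\delta$. For a continuous, compactly supported probability density $\chi$ on $\mathbb C$, put

$$n_\delta(l,p)=\Big\langle\frac{1}{\delta^2\Sigma^2}\,\chi\Big(\frac{\phi_l}{\delta\Sigma}\Big)\,\big|\mathrm{Im}\,(\partial_1\phi_l^*\,\partial_2\phi_l)\big|\Big\rangle .\tag{5}$$

By the area formula, this is the mean number of lines $\phi_l=c$ crossing unit area, averaged over levels $c=O(\delta\Sigma)$. The average is taken in the true, non-Gaussian ensemble.

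**Theorem.** *There is an absolute constant $N_0$ with the following property. Fix $y>0$ and $N>0$, and let $\tau_Q\to\infty$ with*

$$\tau_Q^{-N}\le\tau_Q\mathrm{Gi}^2\le(\ln\tau_Q)^{-N_0}.\tag{6}$$

*Let $l$ vary in any way such that $l\ge1/\Lambda$ and $l/\sqrt p\to0$.*

*(i) We have $\lim_{\delta\to0}\limsup_{\tau_Q\to\infty}|n_\delta/n_*-1|=0$, where*

$$n_*=\frac1{8\pi p}+\frac{H_l}{2\pi G_l}\,\Psi\Big(\frac{A^2}{G_l},y\Big),\qquad \Psi(x,y)=\int_0^\infty\exp\Big(-\lambda-\frac{x\lambda}{1+y\lambda}\Big)d\lambda .\tag{7}$$

*(ii) If also $l\ge1$, then $\phi_l(\sqrt p\,\mathbf x)/A$ converges in law, locally in $C^1$, to*

$$h_y(\zeta)=\frac{\zeta}{\sqrt{1+y|\zeta|^2}},$$

*where $\zeta(\mathbf x)$ is the circular complex Gaussian field with covariance $e^{-|\mathbf x|^2/8}$. In particular, in these rescaled coordinates, the length of its exact line zeroes in a fixed ball converges in law to that for $\zeta$.*

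The lower bound in (6) only excludes extremely weak noise. The next three sections prove the theorem, and Section 6 interprets it.

## 3. The Thermal Fluctuations are Large, but They Only Shift the Transition

### 3.1 Measuring the size of a field

All fields are homogeneous, so we may integrate by parts inside averages. We write $\|F\|_r=\langle|F|^r\rangle^{1/r}$ for the moments at a point, $S_F(k)$ for the power spectrum, and $\omega_k=1+k^2$.

Put $L=\ln\tau_Q$. Constants $C$ may depend on $y$, $N$ and $\epsilon_0$. The letter $q$ denotes a quantity $CL^c$, with $c$ an absolute number, and it may change from line to line. Only finitely many occur. We therefore choose $N_0$ so large that $qg^{1/16}\to0$ for all of them.

From (4) and (6), $p\to\infty$ and $p\le C\sqrt L$. With

$$m(s)=\exp\big(\tfrac12\max(s,0)^2\big),$$

we also have $1/g\le m(p)^2\le q/g$. Times lie in $-L\le s\le p$ unless stated otherwise. The quench begins well before $s=-L-1$.

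We write $F\preceq M$ if $\|F\|_r\le C(rL)^cM$ for all $r\ge2$. We write $F\in\mathcal N(M)$ if $F=F_0+\nabla\cdot\mathbf F_1$ with $F_0,\mathbf F_1\preceq M$. Three facts will be used repeatedly.

**(a)** By Hölder's inequality, bounds $\preceq$ multiply. If $F\in\mathcal N(M)$ and $B,\nabla B\preceq M'$, then $FB\in\mathcal N(MM')$, because

$$FB=F_0B-\mathbf F_1\cdot\nabla B+\nabla\cdot(\mathbf F_1B).$$

**(b)** A polynomial of degree $n$ in Gaussian variables obeys $\|F\|_r\le C(r-1)^{n/2}\|F\|_2$ [16, Ch. 5]. For bounded degree, then, $F\preceq\|F\|_2$. Suppose also that $F$ has zero mean and that $S_F\le qM^2\omega_k^{-1/2}$, with support in $k\le5\Lambda$. Then $F\in\mathcal N(M)$. To see this take $F_0=(1-\nabla^2)^{-1}F$ and $\mathbf F_1=-\nabla F_0$, for which

$$\|F_0\|_2^2+\|\mathbf F_1\|_2^2=\int\frac{d^3k}{(2\pi)^3}\frac{S_F}{\omega_k}\le qM^2 .$$

**(c)** If $F\preceq M\le e^{CL}$, Markov's inequality with $r=L^2$ shows that $|F|\le qM$ outside an event of probability $e^{-L^2}$. Splitting on this event, for any $H$ with $\|H\|_4\le e^{CL}$,

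$$\|FH\|_2\le qM\|H\|_2+e^{-L^2/10}.$$

### 3.2 The thermal field and its powers

Let $P$ project onto $k\le L$. Define the thermal field $X$ as the solution, started at $s=-\infty$, of

$$\partial_sX=\nabla^2X+s(1-P)X-PX+\sqrt2\,\eta .$$

Its modes with $k\le L$ have variance $1/\omega_k$. For $L<k\le\Lambda$ and $s\le p$ we have $2s\le k^2$, and

$$S_X(k)=2\int_0^\infty e^{-2k^2\tau+2s\tau-\tau^2}d\tau\le \frac2{k^2}.$$

Using $|e^x-1|\le|x|e^{\max(x,0)}$ in this integral gives

$$|S_X(k)-k^{-2}|\le CL/k^4\qquad(L<k\le\Lambda,\ -L\le s\le p).\tag{8}$$

Thus $\sigma(s)=\langle|X|^2\rangle$ differs from $\sigma_0$ by at most $q$. By Cauchy-Schwarz, the two-time spectrum of $X$ is bounded by $C/\omega_k$ at all times up to $p$.

Introduce the Wick powers $X_2=|X|^2-\sigma$ and $X_3=(|X|^2-2\sigma)X$, and the response to the second of them,

$$Y(s)=-g\int_{-\infty}^se^{-(s-s')(1-\nabla^2)}X_3(s')\,ds'.$$

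We claim that

$$Y\preceq g,\qquad X,\ X_2,\ X^2\in\mathcal N(1),\qquad X_2Y,\ X^2Y^*,\ XY,\ XY^2\in\mathcal N(g).\tag{9}$$

In the last two products any of the factors may be conjugated.

For momenta of size at most $C\Lambda$, splitting into regions near $0$, near $\mathbf k$ and away from both gives

$$\omega^{-1}*\omega^{-1}\le C\omega^{-1/2},\qquad \omega^{-1}*\omega^{-1/2}\le CL,$$
$$\omega^{-2}*\omega^{-1/2}\le C\omega^{-1/2},\qquad \omega^{-1}*\omega^{-3/2}\le CL\,\omega^{-1}.\tag{10}$$

Wick's theorem then yields

$$S_{X_2},\,S_{X^2}\le C\omega^{-1/2},\qquad S_{X_3}\le CL,\qquad S_Y\le Cg^2L\,\omega^{-2}.$$

With (b), this proves the first two statements in (9).

Next expand $X_2Y$ and $X^2Y^*$ by Wick's theorem into terms with zero, one and two contractions. The spectrum of a Wick product of two factors is at most a constant times the convolution of their spectra, since symmetrising a kernel does not increase its norm.

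- With no contraction, the spectrum is at most $Cg^2L\,\omega^{-1/2}*\omega^{-2}\le qg^2\omega^{-1/2}$.
- With one contraction, we have the Wick product of $X$ or $X^*$ with a field $V$, obtained from a Wick square of $X$ by a time-dependent Fourier multiplier. The time integral of the modulus of that multiplier is at most $Cg\,\omega^{-1}*\omega^{-1}\le Cg\omega^{-1/2}$. Hence $S_V\le Cg^2\omega^{-3/2}$, and the term has spectrum at most $qg^2\omega^{-1}$.
- With two contractions, we have a multiplier acting on $X$, whose time-integrated modulus is at most $Cg\,\omega^{-1}*\omega^{-1/2}\le CgL$. The spectrum is again at most $qg^2\omega^{-1}$.

All three terms are in $\mathcal N(g)$ by (b).

For the remaining products, split $X$ and $Y$ smoothly into $O(L)$ dyadic shells $k\sim2^i$, with $k\lesssim1$ for $i=0$. Their spectra and (b) give

$$X^{(i)}\preceq2^{i/2},\qquad Y^{(j)}\preceq g\,2^{-j/2}.$$

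Consider the product of $X^{(i)}$ with one or two shells of $Y$, the highest having index $j$. If $i\le j+5$, the product is $\preceq g$. Otherwise it is $\preceq g2^{i/2}$ and its momenta lie in a shell $k\sim2^i$. On that shell $\nabla\nabla^{-2}$ acts as convolution with a kernel of integral norm $C2^{-i}$, so the product is the divergence of a field that is $\preceq g$. Summing the $O(L^3)$ terms completes the proof of (9).

### 3.3 The growing modes

Let $u$ solve the linear equation $\partial_su=\nabla^2u+su+\sqrt2\eta$ from $s=-\infty$. The difference $D=u-X$ contains only modes $k\le L$, and

$$\partial_sD=\nabla^2D+sD+f,\qquad f=(s+1)PX .$$

Let $B$ solve the nonlinear equation with the same smooth source,

$$\partial_sB=\nabla^2B+sB-g|B|^2B+f,\qquad B(-L)=D(-L).\tag{11}$$

Suppose that a field obeys $\partial_sF=\nabla^2F+sF-W+H$, with $\mathrm{Re}\,F^*W\ge0$. Multiplying by $|F|^{r-2}F^*$ and averaging gives $\partial_s\|F\|_r\le s\|F\|_r+\|H\|_r$. Therefore

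$$\|F(s)\|_r\le m(s)\Big[\|F(-L)\|_r+\int_{-L}^s\frac{\|H(s')\|_r}{m(s')}\,ds'\Big].\tag{12}$$

The cubic term is monotone:

$$\mathrm{Re}\,(a-b)^*(|a|^2a-|b|^2b)\ge\tfrac14|a-b|^4 .\tag{13}$$

So (12) applies to $D$, to $B$ and to their first derivatives. The Gaussian fields $f$, $D(-L)$ and their gradients are $\preceq1$. Hence

$$D,\ \nabla D,\ B,\ \nabla B\preceq m(s).\tag{14}$$

### 3.4 What is left over is small

We now show that the remainder $w=\phi-X-Y-B$ satisfies

$$\|w(p)\|_2\le q .\tag{15}$$

For comparison, $B$ is of order $(p/g)^{1/2}$ and $X$ is of order $\Lambda^{1/2}$.

We first need a crude bound. The field $v=\phi-X$ obeys

$$\partial_sv=\nabla^2v+sv+f+2g\sigma_0(X+v)-g|X+v|^2(X+v).$$

We have $\mathrm{Re}\,v^*|X+v|^2(X+v)\ge\frac12|v|^4-C|X|^3|v|$. So, for $-L-1\le s\le p$,

$$\partial_s\|v\|_8\le-\tfrac12g\|v\|_8^3+e^{CL}(1+\|v\|_8).$$

Since $g\ge e^{-CL}$, the cubic damping brings $\|v\|_8$ below $e^{CL}$ within unit time, whatever the initial state. Thus $\|w\|_8\le e^{CL}$ for $-L\le s\le p$.

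Now put $b=Y+B$ and $\mu=2g(\sigma-\sigma_0)$, so that $|\mu|\le qg$. Define

$$Q(v)=2X_2v+X^2v^*+2X|v|^2+X^*v^2 .$$

Then $(|X+v|^2-2\sigma)(X+v)=X_3+Q(v)+|v|^2v$. Subtracting the equations for $X$, $Y$ and $B$ from (3) gives

$$\partial_sw=\nabla^2w+(s-\mu)w-g\big[|b+w|^2(b+w)-|b|^2b\big]-g\big[\alpha w+\alpha'w^*+2X|w|^2+X^*w^2\big]+R,$$

where

$$\alpha=2X_2+2Xb^*+2X^*b,\qquad \alpha'=X^2+2Xb,$$
$$R=(s+1)Y-\mu(X+b)-gQ(b)-g\big(|b|^2b-|B|^2B\big).$$

By (9), (14) and (a),

$$\alpha,\alpha'\in\mathcal N(m),\qquad R\in\mathcal N(gm^2).$$

Multiply the equation by $w^*$, average, and take the real part. Move the divergences in $\alpha$, $\alpha'$, $X$ and $R$ onto $w$, and apply (c) with $H=w$ and with $H=|w|^2$. Write $\|w\|_*^2=\|w\|_2^2+\|\nabla w\|_2^2$. Using (13) and $gm\le qg^{1/2}$, we find

$$\tfrac12\partial_s\|w\|_2^2+\|\nabla w\|_2^2+\tfrac g4\|w\|_4^4\le(s+qg)\|w\|_2^2+q\big(g^{1/2}\|w\|_2+g\|w\|_4^2+gm^2\big)\|w\|_* .$$

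The exponentially small terms from (c) have been absorbed in $gm^2$. By Young's inequality,

$$qg\|w\|_4^2\|w\|_*\le\tfrac g4\|w\|_4^4+q^2g\|w\|_*^2,\qquad qgm^2\|w\|_*\le\tfrac1{2L}\|w\|_*^2+Lq^2g^2m^4 .$$

Eventually $qg+qg^{1/2}+q^2g\le1/(2L)$. The gradient and quartic terms are then absorbed on the left, leaving

$$\partial_s\|w\|_2^2\le2(s+1/L)\|w\|_2^2+qg^2m^4 .$$

Integrating over an interval of length at most $2L$,

$$\|w(p)\|_2^2\le Ce^{p^2-L^2+CL}+qg^2m(p)^2\int_{-L}^pm^2\,ds\le q .$$

This proves (15). The cutoff has entered only through logarithms, which is why $g\Lambda$ need not be small.

## 4. However, the Long Wavelengths do not Stay Gaussian

We need $D$ accurately for $p/2\le s\le p$. Its spectrum comes from

$$S_u(k)=2e^{s^2}\int_0^\infty e^{-(s-\tau)^2-2k^2\tau}\,d\tau,\qquad k\le L .$$

In any fixed moment of this spectrum, the range $\tau<s/2$ has relative weight at most $qe^{-s^2/4}\le qg^{1/16}$. The term $PX\preceq1$ in $D$ is also negligible, because $A(s)\ge g^{-1/8}/q$.

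Laplace's method at $\tau=s$ then shows that the covariance of $D(\sqrt s\,\mathbf x)/A(s)$ tends to $e^{-|\mathbf x|^2/8}$, with all derivatives. The normalisation is $A(s)^2=2\sqrt\pi\,e^{s^2}(8\pi s)^{-3/2}$, as defined earlier. In particular, for fixed $j$ and $r$,

$$\|\nabla^jD(s)\|_r\le CA(s)\,s^{-j/2}.\tag{16}$$

Define

$$\Phi=\frac{D}{\sqrt{1+a(s)|D|^2}},\qquad a(s)=2g\,e^{-s^2}\int_0^{\max(s,0)}e^{s'^2}ds' .$$

For $s>0$ we have $\dot a=2g-2sa$. This makes the map $D\mapsto\Phi$ carry solutions of $\dot D=sD$ into solutions of $\dot\Phi=s\Phi-g|\Phi|^2\Phi$. Also $a\le Cg/(1+s)$ for $s\ge0$, and $a(p)A^2\to y$.

By the chain rule, $\Phi$ obeys (11) with an additional source $\rho$. For $s<0$ this is $\rho=g|D|^2D$. For $s>0$ it is

$$\rho=(\Phi'-1)f-\Phi''(\nabla D,\nabla D),$$

where primes are real derivatives with respect to $D$. They satisfy $|\Phi'-1|\le Ca|D|^2$ and $|\Phi''|\le Ca|D|$. Hence $\rho\preceq gm^3$ at all times, and by (16),

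$$\|\rho(s)\|_6\le CgA(s)^3/p^2\qquad(p/2\le s\le p).$$

The difference $z=B-\Phi$ vanishes at $s=-L$, and (13) allows us to apply (12) to it. Times before $p/2$ contribute at most $qg\,m(p/2)^2m(p)\le qg^{3/4}A$. Later times contribute at most

$$C\,\frac{gA}{p^2}\int_{p/2}^pA(s)^2ds\le C\frac{gA^3}{p^3}\le C\frac A{p^2}.$$

So $\|z(s)\|_6\le CA/p^2$ for $s\le p$.

For the gradient we use Duhamel's formula on $p-1/p\le s\le p$, with $\|\nabla e^{\tau\nabla^2}F\|_2\le\tau^{-1/2}\|F\|_2$. On this interval each of $sz$, $\rho$ and $g(|B|^2B-|\Phi|^2\Phi)$ has norm $\|\cdot\|_2$ at most $CA/p$. For the last, the bound is $Cg(\|\Phi\|_6^2+\|z\|_6^2)\|z\|_6$, and $gA^2=yp$. Therefore

$$\|z(p)\|_2\le CA/p^2,\qquad \|\nabla z(p)\|_2\le CA/p^{3/2}.\tag{17}$$

The order parameter is thus a saturated function of a Gaussian field. Where it vanishes, its slope is that of the *unsaturated* field $D$.

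## 5. Nonetheless, the Line Zeroes can be Counted on Every Scale

### 5.1 The field at a point

Put $X^>=(1-P)X$. This is independent of $D$, since the two are built from different modes of the noise. At $s=p$,

$$\phi_l=X_l^>+\Phi+\mathcal E,\qquad \mathcal E=(\Phi_l-\Phi)+z_l+(PX+Y+w)_l .$$

For any $F$ we have $\|F_l-F\|_2\le l\|\nabla F\|_2$ and $\|\nabla F_l\|_2\le\|F\|_2/l$. By (16), $\|\nabla^j\Phi\|_2\le CAp^{-j/2}$ for each fixed $j$. With (9), (15) and (17) this gives

$$\|\mathcal E\|_2\le CA\Big(\frac l{\sqrt p}+\frac1{p^2}\Big)+q,\qquad \|\nabla\mathcal E\|_2\le\frac{CA}{\sqrt p}\Big(\frac l{\sqrt p}+\frac1p\Big)+\frac ql .$$

For $l\Lambda\ge1$ we have $H_l\ge l^{-3}/C$ and $G_l\le C/l$. Also $A^2/p=y/g$. Hence

$$l\,\Gamma\ge C^{-1}\max\big(l^{-1/2},\,l\,g^{-1/2}\big)\ge C^{-1}g^{-1/6}.$$

It follows that

$$\|\mathcal E\|_2=o(\Sigma),\qquad \|\nabla\mathcal E\|_2=o(\Gamma),\tag{18}$$

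on all the scales allowed in the theorem. By (8), the variances of $X_l^>$ and $\partial_1X_l^>$ differ from $G_l$ and $H_l$ by at most $q=o(\Sigma^2)$ and $q(1+1/l)=o(\Gamma^2)$ respectively.

It suffices to prove (i) along subsequences on which

$$G_l/\Sigma^2\to\theta,\qquad H_l/\Gamma^2\to\vartheta .$$

Since $H_l/G_l\ge l^{-2}/C\gg1/p$, if $\theta>0$ then $\vartheta=1$.

The values and first derivatives of isotropic circular Gaussian fields at one point are independent. So the triple $(\phi_l/\Sigma,\ \partial_1\phi_l/\Gamma,\ \partial_2\phi_l/\Gamma)$ converges in law to

$$Z=\sqrt\theta\,\zeta_1+\sqrt{1-\theta}\,h_y(\zeta_2),\qquad Z_j=\sqrt\vartheta\,\gamma_j+\sqrt{1-\vartheta}\,h_y'(\zeta_2)\gamma_j'\quad(j=1,2).$$

Here $\zeta_1,\zeta_2,\gamma_j,\gamma_j'$ are independent standard complex Gaussians, and $h_y'$ is the real derivative.

By (18), $\mathcal E$ changes the normalised Jacobian by an amount that tends to zero in mean. The rest of the Jacobian has bounded moments of all orders. As $\chi$ is bounded and continuous,

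$$\frac{\Sigma^2}{\Gamma^2}\,n_\delta\to\big\langle\delta^{-2}\chi(Z/\delta)\,|\mathrm{Im}\,Z_1^*Z_2|\big\rangle .\tag{19}$$

### 5.2 The count

We use $\langle|\mathrm{Im}\,\gamma_1^*\gamma_2|\rangle=\frac12$. The variable $h_y(\zeta_2)$ has the smooth, compactly supported density

$$\frac{1}{\pi(1-y|c|^2)^2}\exp\Big(-\frac{|c|^2}{1-y|c|^2}\Big),\qquad |c|^2<1/y .$$

The density $\varpi_\theta$ of $Z$ is therefore Lipschitz, uniformly in $\theta\in[0,1]$. Its value $\varpi_\theta(0)$ is continuous and positive in $\theta$.

*Case $\theta>0$.* Here $Z_j=\gamma_j$ is independent of $Z$. As $\delta\to0$, the right side of (19) tends, uniformly in $\theta$, to

$$\tfrac12\varpi_\theta(0)=\frac1{2\pi\theta}\Big\langle e^{-(1-\theta)|h_y(\zeta_2)|^2/\theta}\Big\rangle=\frac1{2\pi\theta}\Psi\Big(\frac{1-\theta}\theta,y\Big).$$

We have used the fact that $|\zeta_2|^2$ is exponentially distributed. This is also the limit of $\Sigma^2n_*/\Gamma^2$, because the first term of (7) is negligible in this case.

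*Case $\theta=0$.* The factor $\chi$ forces $\zeta_2=O(\delta)$, where $h_y'=1+O(\delta^2)$. The $Z_j$ become standard complex Gaussians, and the right side of (19) tends to $1/2\pi$, uniformly in $\vartheta$. On the other hand $x\Psi(x,y)\to1$ as $x\to\infty$, so

$$n_*\sim\frac1{8\pi p}+\frac{H_l}{2\pi A^2}\sim\frac{\Gamma^2}{2\pi\Sigma^2}.$$

The limits agree in both cases, which proves (i).

For (ii), take $l\ge1$ and $j\le3$. The same bounds give

$$\frac{p^{j/2}}A\,\|\nabla^j(\phi_l-\Phi)\|_2\le\frac{Cl}{\sqrt p}+Cp^{j/2-2}+\frac qA\to0 .$$

By Sobolev's embedding in three dimensions, the rescaled difference tends to zero in probability, locally in $C^1$. By Section 4, the rescaled $\Phi/A$ converges in law to $h_y(\zeta)$.

Almost surely the zeroes of $\zeta$ are regular, and they cross a given sphere transversally (Bulinskaya's lemma [17, Ch. 6]). The implicit function theorem then gives convergence of their length. This completes the proof.

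## 6. Vortices Form Long After the Gaussian Criterion has Failed

Above the microscopic scale, $G_l=1/(4\pi^{3/2}l)$ and $H_l=1/(24\pi^{3/2}l^3)$. Two lengths then appear in (7):

$$l_0=\frac{g}{4\pi^{3/2}yp},\qquad l_1=\Big(\frac g{6\pi^{3/2}y}\Big)^{1/3}.$$

The density takes the limiting forms

$$n_*\simeq\frac1{12\pi l^2}\quad(1/\Lambda\ll l\ll l_0),\qquad n_*\simeq\frac1{8\pi p}\Big[1+\Big(\frac{l_1}l\Big)^3\Big]\quad(l\gg l_0,\ 1/\Lambda).$$

**The microscopic count.** When (2) fails by more than a logarithm, $l_0$ exceeds the microscopic scale, and the zeroes seen there are purely thermal. On this point we agree with [3].

**The vortices.** For $l_1\ll l\ll\sqrt p$ the count does not depend on $l$. This plateau spans a factor of at least order $g^{-1/3}$, which diverges under (6). On it, for $y\gg1$, $|\phi_l|^2$ exceeds half its ground-state value outside a fraction $1-e^{-1/y}$ of the volume. These zeroes thus meet the requirements of saturation and scale independence laid down in [3]. In the original units their density is (1), with

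$$p^2=\tfrac14\ln\frac1{(\tau_Q/\tau_0)\mathrm{Gi}^2}+\tfrac52\ln p+\ln(8\sqrt2\,\pi y).$$

For example, $\tau_Q/\tau_0=\mathrm{Gi}^{-3/2}$ violates (2) by the diverging factor $\mathrm{Gi}^{-1/2}$, and the vortices form nonetheless.

**The thermal zeroes.** Setting $y=0$ in $\Psi$ gives $1/(1+x)$, which is the Gaussian answer. After saturation the true function differs from it in two ways.

- Where $G_l$ is comparable to $p/g$, we have $\Psi\to e^{-p/(gG_l)}$ as $y\to\infty$. The condensate suppresses thermal zeroes exponentially, whereas the Gaussian suppression is algebraic.
- For $l\gg l_0$, the number of thermal zeroes per vortex falls as $1/y$. In a Gaussian closure it freezes, because the whole long-wavelength field stops growing together. In the nonlinear theory the field goes on steepening at the cores, which is where these zeroes occur. The closure therefore overestimates their number by a factor of order $y$.

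## 7. Conclusions

For the nonlinear TDLG pressure quench we have replaced the condition $(\tau_Q/\tau_0)\mathrm{Gi}<C$ by $(\tau_Q/\tau_0)\mathrm{Gi}^2\ll1$, up to a power of $\ln\tau_Q$ that we have not optimised. In this range, Eq. (7) gives the density of line zeroes from the microscopic scale up to the vortex separation, with no closure approximation.

The exponent 2 is the natural end of this picture. At $g\sim1$ the scale $l_1$ reaches $\bar\xi$, the delay $p$ is of order one, and the plateau in (7) closes. We have not proved what happens beyond that point. In particular, the theorem does not apply to $^4$He, for which $\mathrm{Gi}=O(1)$.

The theorem covers formation, through saturation to any fixed $y$, but not the later decay of the network. The mean count in (i) uses a delta function whose width is removed after the limit, and (ii) treats exact zeroes only for $l\ge\bar\xi$. Finally, Section 3 relies on the smoothing provided by dissipation, so the relativistic counterpart of (2) remains open.
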